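\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defi}{Definition}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Uniform estimates for large signed subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How long a signed sum of $k$ terms can always be formed from $n$ unit vectors in $\R^d$? The answer $c(d,n,k)$ lies between $\sqrt k$ and $k$, and was estimated for large $n$ by Ambrus and Gonz\'alez Merino.

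We determine the excess $c(d,n,k)^2-k$ up to absolute constants for all $k$ when $n\leq 2d$, and for all $n$ when $k\geq\log d$. We also find its order for all $k$ when $n$ is polynomial in $d$. In the remaining cases our bounds differ by a factor $O(\sqrt{(\log d)/k})$. As a consequence, random matrices have restricted isometry constants of the least possible order when $n\geq 2d$ and $k\geq\log d$. Finally, we determine $k-c(d,n,k)$ up to absolute constants for all $d,k\geq2$, and give asymptotic formulae in high dimensions.
\end{abstract}

\maketitle

\section{History and results}

Vector balancing problems ask for signs which make a sum of unit vectors short. The opposite task, to make the sum long, is a form of the polarization problem on the sphere \cite{AN19,AG25}. Ambrus and Gonz\'alez Merino \cite{AGM21} introduced the version in which only $k$ of the vectors are used.

\begin{defi}
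For $1\leq k\leq n$, let
\[
c(d,n,k)=\min_{u_1,\dots,u_n\in S^{d-1}}\ \max_{i_1<\dots<i_k}\ \max_{\eps\in\{\pm1\}^k}
|\eps_1u_{i_1}+\dots+\eps_ku_{i_k}|,
\]
where $|\cdot|$ is the Euclidean norm. The \emph{relative excess} is $\Delta(d,n,k)=c(d,n,k)^2/k-1$.
\end{defi}

We abbreviate these to $c$ and $\Delta$, and always assume that $d\geq2$ and $2\leq k\leq n$. We write $f\lesssim g$ if $f\leq Cg$ for an \emph{absolute} constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Random signs and the triangle inequality give $\sqrt k\leq c\leq k$, and $\Delta=0$ exactly when $n\leq d$.

The main theorem of \cite{AGM21} (Theorem 2 in the arXiv version) shows that for $k\geq3$ and sufficiently large $n$,
\begin{equation}\label{old1}
d^{-2}\,k^{\frac{d+1}{d-1}}n^{-\frac2{d-1}}\lesssim k-c\lesssim k^{\frac{d+1}{d-1}}n^{-\frac2{d-1}},
\end{equation}
where $d^{-2}$ may be omitted if $k\geq6\cdot100^{d-1}$. If also $k>ne^{-d/2}/\sqrt d$, it gives
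\begin{equation}\label{old2}
\sqrt{\frac2\pi}\,\frac k{\sqrt d}\leq c\lesssim k\sqrt{\frac{\log(en/k)}d}\,.
\end{equation}

More is known at the two ends of the range of $k$. For $k=n\geq d$, Ambrus and Nietert \cite{AN19} showed that $c\asymp n/\sqrt d$. Jiang, Lim and Parvatikar \cite{JLP26} recently proved $c(d,n,n)^2\geq2n-d$, which is sharp for $d\leq n\leq3d/2$; the case $n=d+1$ was settled independently by Pinasco \cite{P26}. At the other end, $\Delta(d,n,2)$ is the least coherence of $n$ unit vectors, for which lower bounds are due to Welch \cite{W74}, Alon \cite{A09}, and Bukh and Cox \cite{BC20}, among others. For intermediate $k$, averaging the results for $k=n$ over subsets gives $\Delta\gtrsim k(n-d)/(nd)$. Our main result shows that the truth can be larger by a power of $d$.

\begin{theorem}\label{main}
Let $n>d$, and set
\[
m=n-d,\qquad \ell=\log\Big(e+\frac mk\Big),\qquad\lambda=\min\Big\{1,\frac\ell d\Big\}.
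\]
If $n\leq2d$, then
\begin{equation}\label{few}
\Delta(d,n,k)\asymp\frac1d\min\big\{m,\ \sqrt{km\ell},\ k\sqrt m\big\}.
\end{equation}
If $n\geq2d$, then
\begin{equation}\label{many}
k\lambda+k\sqrt{\frac{\lambda}{k+\log(1/\lambda)}}\ \lesssim\ \Delta(d,n,k)\ \lesssim\
\min\Big\{k\lambda+\sqrt{k\lambda},\ \frac{k\log n}{\sqrt d\,\log d}\Big\}.
\end{equation}
In particular, if $n\geq2d$ and $k\geq\log(1/\lambda)$, as is the case whenever $k\geq\log d$, then
\begin{equation}\label{sharp}
\Delta(d,n,k)\asymp k\lambda+\sqrt{k\lambda}.
\end{equation}
\end{theorem}

For example, if $n=2d$ and $k\asymp\sqrt d$, then $\Delta\asymp d^{-1/4}\sqrt{\log d}$, whereas averaging gives only $d^{-1/2}$. The theorem also implies that $c\asymp\sqrt k+k\sqrt\lambda$ for all $n>d$ and all $k$.

Suppose that $n\geq2d$ and $k<\log(1/\lambda)$. Then $k<\log d$ and $\lambda d=\ell\geq\frac12\log d$, so the left side of \eqref{many} is at least $k/(2\sqrt d)$. Thus for $n\leq d^\gamma$ we get $k/\sqrt d\lesssim\Delta\lesssim\gamma k/\sqrt d$. For superpolynomial $n$ and such small $k$, a gap of at most $O(\sqrt{\log(1/\lambda)/k})$ remains, and we do not close it. At $k=2$ it is the long-standing gap between Alon's bound and random vectors, see \cite{A09}.

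For fixed $k$ and $n=e^{Rd}$, the problem without signs is that of average-radius multiple packings, see Zhang and Vatedka \cite{ZV22}. There the bound of Blachman and Few \cite{BF63} corresponds to the term $k\lambda$ in \eqref{many}. Blinovsky and Litsyn \cite{BL11} improved it at low rates, though not in closed form.

Theorem~\ref{main} has a consequence in compressed sensing. The restricted isometry constant $\delta_k(\Phi)$ of a real $d\times n$ matrix $\Phi$ is the least $\delta$ such that $\big||\Phi x|^2-|x|^2\big|\leq\delta|x|^2$ whenever $x$ has at most $k$ nonzero coordinates.

\begin{corollary}\label{rip}
If $n\geq2d$ and $k\geq\log d$, then every real $d\times n$ matrix $\Phi$ satisfies
\[
\delta_k(\Phi)\gtrsim\min\Big\{1,\sqrt{\frac{k\log(en/k)}d}\Big\}.
\]
\end{corollary}

Random matrices achieve $\delta_k\leq\delta$ with $O(\delta^{-2}k\log(en/k))$ rows \cite[Ch.~9]{FR13}, so this order is optimal. The earlier necessary conditions known to us are $d\gtrsim k\log(en/k)$ and $d\gtrsim\delta^{-2}k$, see \cite{FR13}, and the bound $d\gtrsim(\delta^{-1}k\log(n/k)+\delta^{-2}k)/\log(1/\delta)$ of Nelson and Nguyen \cite{NN13}.

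Next, we remove both the factor $d^{-2}$ and the restriction on $n$ from \eqref{old1}.

\begin{theorem}\label{deficit}
For all $d\geq2$ and $2\leq k\leq n$,
\[
(e^2k)^{-\frac1{k-1}}\,(150\sqrt d)^{-\frac2{d-1}}
\leq\Big(1-\frac{c^2}{k^2}\Big)\Big(\frac nk\Big)^{\frac2{d-1}}
\leq\Big(\frac{\pi d}2\Big)^{\frac1{d-1}}.
\]
In particular, $k-c\asymp k^{\frac{d+1}{d-1}}n^{-\frac2{d-1}}$.
\end{theorem}

Both bounds tend to $1$ as $d,k\to\infty$, regardless of $n$. For unsigned sums with $n=e^{Rd}$, the iterated limit (first $d\to\infty$, then $k\to\infty$) was found in \cite{ZV22}.

Finally, standard Gaussian tools turn \eqref{old2} into an asymptotic equality. For a standard normal variable $g_1$, define $a\geq0$ and $\psi$ by
\[
\PP(|g_1|\geq a)=k/n,\qquad\psi=\E\big(|g_1|\ \big|\ |g_1|\geq a\big).
\]
By the usual tail estimates, $\psi\asymp\sqrt{\log(en/k)}$, and $\psi/a\to1$ as $k/n\to0$.

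\begin{theorem}\label{gauss}
If $\log(en/k)/d\to0$ and $k\log(en/k)/d\to\infty$, then $c=(1+o(1))\,\psi k/\sqrt d$.
\end{theorem}

\section{General lower estimates}\label{sec:lower}

Fix a system $u_1,\dots,u_n$ attaining $c(d,n,k)$. Let $U$ be the matrix with these columns, and put
\[
A=U^{T}U-\mathrm{Id},\qquad Q(x)=\la Ax,x\ra=|Ux|^2-|x|^2.
\]
Thus $A$ has zero diagonal, $|A_{ij}|\leq1$, and $Q(x)\geq-|x|^2$. Let $\Sigma_j$ be the set of vectors in $\{0,\pm1\}^n$ with exactly $j$ nonzero coordinates. For every $j$ and every $x\in\Sigma_j$,
\begin{equation}\label{sizes}
Q(x)\leq k\Delta\max\Big\{1,\frac{j(j-1)}{k(k-1)}\Big\},\qquad |Ux|\leq c\max\Big\{1,\frac jk\Big\}.
\end{equation}
For $j\leq k$ this follows by adding $k-j$ further terms with random signs. For $j>k$, average over the restrictions of $x$ to the $k$-element subsets of its support.

We begin with three rounding estimates. Independent rounding as in (i) is used for $k=n$ in \cite{JLP26}, and (ii) is the familiar arcsine rounding, as in \cite{N98}.

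\begin{lemma}\label{round}
The following hold.
\begin{itemize}
\item[(i)] $Q(z)\leq3k\Delta$ whenever $z\in[-1,1]^n$ and $\|z\|_1\leq k$.
\item[(ii)] $\sum_{i,j}A_{ij}^2\leq\pi n^2\Delta/(2(k-1))$.
\item[(iii)] $c\geq k\psi/(\psi+2\sqrt d)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Independently for each $i$, let $y_i=\sgn z_i$ with probability $|z_i|$, and $y_i=0$ otherwise. Then $\E Q(y)=Q(z)$, and $N=\|y\|_1$ satisfies $\E N(N-1)\leq k^2\leq 2k(k-1)$. Now apply \eqref{sizes}.

(ii) Let $g$ be a standard Gaussian vector in $\R^d$, and $y_i=\sgn\la g,u_i\ra$. Then
\[
\E Q(y)=\frac2\pi\sum_{i,j}A_{ij}\arcsin A_{ij}\geq\frac2\pi\sum_{i,j}A_{ij}^2,
\]
and we apply \eqref{sizes} with $j=n$.

(iii) This time let $y_i=\sgn\la g,u_i\ra$ if $|\la g,u_i\ra|\geq a$, and $y_i=0$ otherwise. With $N=\|y\|_1$ we have $\E N=k$, and by \eqref{sizes},
\begin{equation}\label{threshold}
k\psi=\E\la g,Uy\ra\leq c\,\E\big(|g|\max\{1,N/k\}\big).
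\end{equation}
It remains to note that $\E|g|\leq\sqrt d$ and $\E(|g|N)/k=\E\big(|g|\ \big|\ |g_1|\geq a\big)\leq\psi+\sqrt d$.
\end{proof}

For the rest of the section let $n>d$ and $t=6\Delta>0$. Let $I,J_1,\dots,J_k$ be uniform elements of $\{1,\dots,n\}$ and $\eps_1,\dots,\eps_k$ uniform signs, all independent. For $1\leq b\leq k$, set
\[
X_b=\sum_{r=1}^b\eps_rA_{IJ_r}.
\]
We will show that $|X_k|$ rarely exceeds $3t$ by much, and compare this with inequalities of Welch type. Deviations will be measured by the function
\[
H(s)=\max_{0\leq z\leq1}(2sz-z^2),
\]
which equals $0$ for $s\leq0$, $s^2$ for $0\leq s\leq1$, and $2s-1$ for $s\geq1$. It is convex and nondecreasing, $H(s)\leq s^2$, and $H(\kappa s)\leq\kappa^2H(s)$ for $\kappa\geq1$.

The next statement is the main step. It starts from a standard idea in discrepancy theory, cf.\ \cite{ES72}: choose half of the terms at random, and the other half as the best response. The difficulty is that we need a large \emph{positive} value of $Q$, while $Q$ may be very negative on the random half, precisely on the rare events that matter. We control this by applying the best response estimate at every stage of building the random half.

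\begin{proposition}\label{key}
$\E H(|X_k|-3t)\leq45kt/n$.
\end{proposition}

\begin{proof}
Let $x\in\Sigma_j$ with $j\leq k$. Put $h=Ax$ and $\tau=\tau(x)=t-Q(x)/(2k)$, which is positive by \eqref{sizes}. We claim that
\begin{equation}\label{response}
\sum_{i=1}^nH(|h_i|-\tau)\leq2k\tau.
\end{equation}
If $z\in[-1,1]^n$ and $\|z\|_1\leq k$, then Lemma~\ref{round}(i), applied to $(x+z)/2$, gives $Q(x+z)\leq2kt$. Since $Q(z)\geq-|z|^2$, it follows that
\[
2\la h,z\ra-|z|^2\leq2k\tau.
\]
Let $\zeta_i=\min\{1,(|h_i|-\tau)_+\}$ and $z_i=\eta\zeta_i\sgn h_i$, where $\eta$ is the largest number in $(0,1]$ for which $\|z\|_1\leq k$. The last inequality becomes
\[
2\tau\|z\|_1+\sum_i\eta\zeta_i\big(2(|h_i|-\tau)-\eta\zeta_i\big)\leq2k\tau.
\]
If $\eta<1$, then the first term equals $2k\tau$ and the sum is positive, which is impossible. So $\eta=1$, and the sum equals the left side of \eqref{response}. This proves the claim.

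Let $\chi_r=1$ if $J_r\notin\{J_1,\dots,J_{r-1}\}$, and $\chi_r=0$ otherwise. Write $J_{k+1}=I$, and let $e_1,\dots,e_n$ be the standard basis. For $0\leq j\leq k$ define
\[
x_j=\sum_{r=1}^j\chi_r\eps_re_{J_r},\qquad\tau_j=\tau(x_j),\qquad
\xi_j=\big(|(Ax_j)_{J_{j+1}}|-\tau_j\big)_+.
\]
Averaging over the signs gives $\E Q(x_j)=0$, so $\E\tau_j=t$. As $J_{j+1}$ is independent of $x_j$, \eqref{response} yields
\begin{equation}\label{xi}
\E H(\xi_j)\leq2kt/n.
\end{equation}
For $j<k$ we have $Q(x_{j+1})=Q(x_j)+2\chi_{j+1}\eps_{j+1}(Ax_j)_{J_{j+1}}$, and hence
\[
\tau_{j+1}\leq\Big(1+\frac1k\Big)\tau_j+\frac{\xi_j}k.
\]
Since $\tau_0=t$ and $(1+1/k)^k<3$, we obtain $\tau_k\leq3t+3\bar\xi$, where $\bar\xi=\frac1k\sum_{j<k}\xi_j$. By convexity, \eqref{xi} also holds for $\bar\xi$.

The repeated indices contribute $R=X_k-(Ax_k)_I=\sum_r(1-\chi_r)\eps_rA_{IJ_r}$. Given $I$ and $J_r$, the probability that $\chi_r=0$ is at most $(r-1)/n$. Thus, by Lemma~\ref{round}(ii),
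\[
\E R^2\leq\frac{k(k-1)}{2n^3}\sum_{i,j}A_{ij}^2\leq\frac{kt}n.
\]
Finally, $|X_k|\leq\tau_k+\xi_k+|R|$, so
\[
H(|X_k|-3t)\leq25\,H\Big(\frac{3\bar\xi+\xi_k+|R|}5\Big)\leq5\big(3H(\bar\xi)+H(\xi_k)+R^2\big).
\]
Taking expectations finishes the proof.
\end{proof}

A bound on one tail probability of $X_k$ forces exponential tails for its partial sums. Put
\[
\theta=\frac{nt}k,\qquad L=\log\frac\theta{45},\qquad Y_b=\min\{|X_b|,4t\}.
\]

\begin{lemma}\label{tails}
Assume that $t\leq1$ and $L>0$. Let $1\leq q\leq k$ and $r\geq2$ be integers, and $b=\lfloor k/q\rfloor$. Then
\[
\PP(|X_b|\geq4t)\leq2e^{-L}\qquad\text{and}\qquad(\E Y_b^r)^{1/r}\leq\frac{4t}q+\frac{8rt}L.
\]
\end{lemma}

\begin{proof}
As $H(t)=t^2$, Proposition~\ref{key} gives $\PP(|X_k|\geq4t)\leq e^{-L}$. Let $1\leq s\leq q$ be an integer. Conditionally on $I$, the variable $X_k$ is the sum of $s$ copies of $X_b$ and a remainder, all independent and symmetric. Considering the event that all of these have the same sign, we get
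\[
\PP(|X_k|\geq4t\mid I)\geq\Big(\tfrac12\,\PP(|X_b|\geq4t/s\mid I)\Big)^s.
\]
By Jensen's inequality, $\PP(|X_b|\geq4t/s)\leq2e^{-L/s}$. The case $s=1$ is the first assertion.

For $4t/q\leq y\leq4t$, take $s=\lceil4t/y\rceil\leq\min\{q,8t/y\}$ to get $\PP(|X_b|\geq y)\leq2e^{-Ly/(8t)}$. Integration gives $\E Y_b^r\leq(4t/q)^r+2\,r!\,(8t/L)^r$, and $2\,r!\leq r^r$.
\end{proof}

The dimension enters through the Welch inequalities \cite{W74}: for every integer $p\geq1$,
\begin{equation}\label{welch}
\frac1{n^2}\sum_{i,j}\la u_i,u_j\ra^{2p}\geq\binom{d+p-1}p^{-1}.
\end{equation}
Since $H$ grows only linearly, we also need a truncated form of the case $p=1$.

\begin{lemma}\label{trunc}
If $t\leq1$, then $\E H(|X_b|)\geq bm/(14nd)$ for every $1\leq b\leq k$.
\end{lemma}

\begin{proof}
First, $k\leq2d$. This is trivial for $n\leq2d$. Otherwise \eqref{welch} gives $\sum A_{ij}^2\geq n^2/(2d)$, so $k-1\leq\pi d/6$ by Lemma~\ref{round}(ii).

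Let $r_i=\sum_jA_{ij}^2$, and let $\Pi$ be the orthogonal projection onto the range of $G=U^TU$. Then $1=\la Ge_i,\Pi e_i\ra^2\leq(1+r_i)\Pi_{ii}$, which gives the classical rank bound $\sum_i(1+r_i)^{-1}\leq d$. With $\gamma=d/n$, every $r\geq0$ satisfies
\[
\frac1{1+r}\geq2\gamma-\gamma^2\big(1+\min\{r,2/\gamma\}\big).
\]
Indeed, this is the AM--GM inequality for $r\leq2/\gamma$, and otherwise the right side is negative. Summing over $r=r_i$, we find
\begin{equation}\label{rows}
\sum_i\min\{r_i,2/\gamma\}\geq nm/d.
\end{equation}

Now condition on $I=i$. Then $X_b$ has second moment $v=br_i/n\leq2\gamma r_i$, and fourth moment at most $v+3v^2$. Since $H(|s|)\geq s^2/(1+s^2)$, the Cauchy--Schwarz inequality gives $v^2\leq(2v+3v^2)\,\E(H(|X_b|)\mid I=i)$. Hence
\[
\E\big(H(|X_b|)\mid I=i\big)\geq\frac v{2+3v}\geq\frac bn\cdot\frac{r_i}{2+6\gamma r_i}\geq\frac b{14n}\min\{r_i,2/\gamma\}.
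\]
Average over $i$ and use \eqref{rows}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
For $n\geq2d$ we have $\psi^2\asymp\ell$, so Lemma~\ref{round}(iii) gives
\begin{equation}\label{coarse}
1+\Delta\gtrsim k\lambda.
\end{equation}
If $t>1$, this shows that $\Delta\gtrsim1+k\lambda$, which implies the lower bound in \eqref{many}. The one in \eqref{few} is then trivial, since $m\leq d$ there. So assume from now on that $t\leq1$.

\emph{Second moments.} Let $1\leq q\leq k$ be an integer and $b=\lfloor k/q\rfloor\geq k/(2q)$. From $|X_b|\leq Y_b+(|X_b|-3t)_+$ we get $H(|X_b|)\leq2Y_b^2+2H(|X_b|-3t)$. Jensen's inequality gives $\E H(|X_b|-3t)\leq\E H(|X_k|-3t)$. Apply Proposition~\ref{key} and Lemma~\ref{trunc}, and multiply by $n^2/k^2$. With $\nu=nm/(dk)$, the result is
\begin{equation}\label{second}
\frac\nu{28q}\leq2\theta^2\,\frac{\E Y_b^2}{t^2}+90\theta.
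\end{equation}
Taking $q=1$ and using $Y_b\leq4t$, we get $\nu\lesssim\theta+\theta^2$. As $\nu\geq m/k$, it follows that $\ell\lesssim\log(e+\theta)$.

If $\theta<45e$, we conclude that $\nu\lesssim\theta$ and $\ell\lesssim1$. If $\theta\geq45e$, then $L\geq1$ and $\lfloor L\rfloor\gtrsim\ell$. In this case take $q=\min\{k,\lfloor L\rfloor\}$. Then $q^2\leq\theta$, and $\E Y_b^2\leq(20t/q)^2$ by Lemma~\ref{tails}, so \eqref{second} gives $\nu q\lesssim\theta^2$. In both cases $\theta\gtrsim\min\{\nu,\sqrt{\nu\min\{k,\ell\}}\}$, that is,
\begin{equation}\label{low}
t\gtrsim\min\Big\{\frac md,\ \sqrt{\frac{km\ell}{nd}},\ k\sqrt{\frac m{nd}}\Big\}.
\end{equation}
This proves the lower bound in \eqref{few}. The two cases also show that, for an absolute constant $\beta\in(0,1)$,
\begin{equation}\label{beta}
L\geq\beta\ell\quad\text{whenever}\quad\ell\geq1/\beta.
\end{equation}

\emph{Higher moments.} Let $n\geq2d$ and $D=k+\log(1/\lambda)$. By \eqref{coarse}, $k\lambda\lesssim1$. Hence $\lambda D\lesssim1$ and $k\lambda\lesssim k\sqrt{\lambda/D}$, so it suffices to prove
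\begin{equation}\label{goal}
t\gtrsim k\sqrt{\lambda/D}.
\end{equation}
Fix an absolute constant $K\geq1/\beta$ so large that
\begin{equation}\label{K}
\sqrt3\,e^{-\beta Kx/2}\leq\frac{e^{-x}}{2\sqrt{4eK}}\qquad\text{for all }x\geq2.
\end{equation}
If $\lambda d\leq KD$, then
\[
k\sqrt{\lambda/D}\leq\min\big\{\sqrt{k\lambda},\,k\sqrt{K/d}\big\}
\lesssim\min\big\{1,\sqrt{k\ell/d},\,k/\sqrt d\big\}.
\]
Since $m\geq n/2\geq d$, \eqref{goal} then follows from \eqref{low}.

Otherwise, let $p=\lfloor\lambda d/(KD)\rfloor$. Then $1\leq p\leq d$ and
\begin{equation}\label{pd}
\frac pd\geq\frac\lambda{2KD}\geq\frac{e^{-2D}}{2K}.
\end{equation}
Also $\ell\geq\lambda d\geq KDp$, so \eqref{beta} gives $L\geq\beta KDp\geq kp$. We use Lemma~\ref{tails} with $q=k$ and $r=2p$. The variable $|\la u_I,u_{J_1}\ra|$ is at most $1$, and it equals $Y_1$ unless $I=J_1$ or $|X_1|\geq4t$. These exceptions have probability at most $1/n+2e^{-L}\leq3e^{-L}$. Since $\binom{d+p-1}p\leq(2ed/p)^p$, \eqref{welch} yields
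\[
\sqrt{\frac p{2ed}}\leq\frac{4t}k+\frac{16pt}L+(3e^{-L})^{\frac1{2p}}\leq\frac{20t}k+\sqrt3\,e^{-\beta KD/2}.
\]
By \eqref{K} and \eqref{pd}, the last term is at most half of the left side. Hence $t/k\gtrsim\sqrt{p/d}\gtrsim\sqrt{\lambda/D}$, which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rip}]
We may assume that $\delta=\delta_k(\Phi)\leq1/2$. The columns of $\Phi$ have squared norm at least $1-\delta$. So every signed sum of $k$ normalized columns has squared norm at most $k(1+\delta)/(1-\delta)\leq k(1+4\delta)$. Thus $4\delta\geq\Delta\gtrsim\sqrt{k\lambda}$ by the lower bound in \eqref{many}, and $\ell\asymp\log(en/k)$.
\end{proof}

\section{Nearly orthogonal vector systems}

We first record what two known constructions give: random sign matrices \cite{Ac03}, and DeVore's graphs of polynomials \cite{D07}. We need them for integer coefficients.

\begin{lemma}\label{base}
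Let $N\geq h\geq1$ be integers, and $s=k\log(e+2eN/k)$. There is an $h\times N$ matrix $W$ with unit columns such that
\begin{equation}\label{W}
|Wy|^2\leq(1+\delta)|y|^2\quad\text{for all }y\in\mathbb Z^N\text{ with }\|y\|_1\leq k,
\end{equation}
where
\[
0<\delta\lesssim\min\Big\{\sqrt{\frac sh}+\frac sh,\ \frac{k\log(2N)}{\sqrt h\,\log(2h)}\Big\}.
\]
\end{lemma}

\begin{proof}
For the first bound, let the entries of $W$ be independent and uniform in $\{\pm h^{-1/2}\}$. For a unit vector $y$, a random sign vector $\eps$, an independent standard normal $g_1$ and $0<\mu<1/2$,
\[
\E e^{\mu\la\eps,y\ra^2}=\E e^{\sqrt{2\mu}\,g_1\la\eps,y\ra}\leq\E e^{\mu g_1^2}=(1-2\mu)^{-1/2}.
\]
Chernoff's bound then gives $\PP(|Wy|^2>1+\delta)\leq\exp(-\frac h2(\delta-\log(1+\delta)))$. For $\delta=2\sqrt{s/h}+2s/h$ we have $\log(1+\delta)\leq2\sqrt{s/h}$, so this probability is at most $e^{-s}$. There are fewer than $\binom{2N+k}k\leq e^s$ nonzero vectors $y$ in \eqref{W}, so a union bound applies.

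For the second bound we may assume $h\geq4$, since $\delta=k$ always works. Choose a prime $p\in[\sqrt h/2,\sqrt h]$, and $N$ distinct polynomials over $\mathbb F_p$ of degree at most $r=\lfloor\log N/\log p\rfloor$. The normalized indicator vectors of their graphs lie in $\R^{p^2}\subset\R^h$, and have pairwise inner products in $[0,r/p]$. As $y$ has at most $k$ nonzero coordinates, \eqref{W} holds with $\delta=kr/p$.
\end{proof}

When $m$ is much smaller than $d$, we enlarge a system of $2m$ vectors while keeping its $m$ linear dependences. Bukh and Cox \cite{BC20} use a blow-up of this kind for $k=2$. For larger $k$ we must make sure that nothing is gained by choosing several vectors from one block, and this is the purpose of the factor $1+\delta$ below.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}]
If $n\geq2d$, apply Lemma~\ref{base} with $h=d$ and $N=n$. Then $s\lesssim k\ell$ and $\Delta\leq\delta$. Together with $\Delta\leq k$, this proves \eqref{many}.

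Let now $m\leq d$. There are unit vectors $w_1,\dots,w_{2m}\in\R^m$ whose matrix $W$ satisfies \eqref{W} with
\[
\delta\lesssim\min\big\{1,\sqrt{k\ell/m},\,k/\sqrt m\big\}.
\]
Indeed, two copies of an orthonormal basis give $\delta=1$, and Lemma~\ref{base} gives the other two bounds whenever they are less than $1$. Put $b=\lfloor n/(2m)\rfloor\geq n/(4m)$. Let $e_{j,r}$, where $1\leq j\leq2m$ and $1\leq r\leq b$, be orthonormal vectors orthogonal to $\R^m$, and set
\[
v_{j,r}=\frac{w_j}{\sqrt{b(1+\delta)}}+e_{j,r}-\frac1b\sum_{r'=1}^be_{j,r'}.
\]
These $2mb$ vectors span a space of dimension at most $m+2m(b-1)=2mb-m$. They have equal length, and
\[
|v_{j,r}|^{-2}=\Big(1-\frac\delta{b(1+\delta)}\Big)^{-1}\leq1+\frac\delta b.
\]
Suppose that $x_{j,r}\in\{0,\pm1\}$, with at most $k$ of them nonzero, and let $y_j=\sum_rx_{j,r}$. By \eqref{W},
\[
\Big|\sum_{j,r}x_{j,r}v_{j,r}\Big|^2=\frac{|Wy|^2}{b(1+\delta)}+|x|^2-\frac{|y|^2}b\leq|x|^2.
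\]
Normalize the $v_{j,r}$, and add $n-2mb$ orthonormal vectors orthogonal to all of them. We obtain $n$ unit vectors in dimension at most $n-m=d$, whose $k$-term signed sums have squared norm at most $k(1+\delta/b)$. Hence $\Delta\leq\delta/b\leq4m\delta/d$, which proves \eqref{few}.
\end{proof}

\section{Sharp constants in high dimensions}

Let $\sigma$ be the uniform probability measure on $S^{d-1}$. A cap $C_r$ of angular radius $r\leq\pi/2$ satisfies
\begin{equation}\label{cap}
\sigma(C_r)\geq\frac{\sin^{d-1}r}{\sqrt{2\pi d}},
\end{equation}
see \cite[Section 2]{AGM21}.

\begin{proof}[Proof of Theorem~\ref{deficit}]
The upper bound comes from the cap argument of \cite{AGM21}. Choose $r\leq\pi/2$ with $\sigma(C_r)=k/(2n)$. By averaging, for any $u_1,\dots,u_n$ there is a unit vector $z$ such that $|\la z,u_i\ra|\geq\cos r$ for at least $k$ indices. So $c\geq k\cos r$, that is, $1-c^2/k^2\leq\sin^2r$. Now apply \eqref{cap}.

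For the lower bound we use random vectors and deletion, as in \cite{ZV22}, with a tail estimate valid for all $d$ and $k$. Let $0<s<1$ and $\rho=\sqrt{1-s^2}$. For every $z\in S^{d-1}$,
\[
\int_{S^{d-1}}\Big(\frac s{1-\rho\la z,v\ra}\Big)^{d-1}\dd\sigma(v)=1,
\]
as the substitution $x\mapsto(x-\rho)/(1-\rho x)$ in $\int_{-1}^1(1-x^2)^{(d-3)/2}\dd x$ shows. Let $\bar v$ be the mean of $k$ independent uniform unit vectors. By independence and the AM--GM inequality,
\[
\E\int_{S^{d-1}}\Big(\frac s{1-\rho\la z,\bar v\ra}\Big)^{k(d-1)}\dd\sigma(z)\leq1.
\]
If $|\bar v|\geq\rho$ and the angle between $z$ and $\bar v$ is at most $\arcsin(s/\sqrt k)$, then
\[
1-\rho\la z,\bar v\ra\leq1-(1-s^2)(1-s^2/k)\leq s^2(1+1/k),
\]
and the integrand is at least $(es^k)^{-(d-1)}$. Hence, by \eqref{cap},
\[
\PP(|\bar v|\geq\rho)\leq\sqrt{2\pi d}\,\big(e\sqrt k\,s^{k-1}\big)^{d-1}.
\]
Choose
\[
s=(e\sqrt k)^{-\frac1{k-1}}\Big(\frac k{150\sqrt d\,n}\Big)^{\frac1{d-1}},
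\]
and take $2n$ independent uniform unit vectors. They have at most $(4en/k)^k$ signed sums of $k$ terms. The expected number of those with norm at least $k\rho$ is at most
\[
n\cdot\frac{4e\sqrt{2\pi d}}k\Big(\frac{4e}{150\sqrt d}\Big)^{k-1}\leq\frac{8e^2\sqrt{2\pi}}{150}\,n<n.
\]
Fix an outcome with fewer than $n$ such sums, and delete one vector from each. At least $n$ vectors remain, so $c\leq k\rho$, that is, $1-c^2/k^2\geq s^2$.

The last assertion follows since both bounds in the theorem are $\asymp1$, and $k-c\asymp k(1-c^2/k^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss}]
The assumptions imply that $d,k\to\infty$. Let $\Gamma$ be a $d\times n$ matrix, and let $g\in\R^d$ and $g'\in\R^n$ be vectors, all with independent standard normal entries. The Chevet--Gordon inequality \cite{G85}, applied to $\Sigma_k\subset\sqrt k\,S^{n-1}$, states that
\[
\E\max_{x\in\Sigma_k}|\Gamma x|\leq\sqrt k\,\E|g|+\E\max_{x\in\Sigma_k}\la g',x\ra.
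\]
The last term is at most $ka+n\E(|g_1|-a)_+=k\psi$. The lengths of the columns of $\Gamma$ are independent of their directions, so by Jensen's inequality the left side is at least $c\,\E|g|$. Since $\E|g|\geq\sqrt{d-1}$,
\begin{equation}\label{chevet}
c\leq\sqrt k+\frac{k\psi}{\sqrt{d-1}}=(1+o(1))\frac{k\psi}{\sqrt d}.
\end{equation}

For the lower bound, by passing to subsequences we may assume that $k/n$ is bounded away from $0$ or tends to $0$.

In the first case, let $N$ be as in \eqref{threshold}. For an even function $f$ and standard normal variables $\gamma_1,\gamma_2$, jointly Gaussian with correlation $\rho$, the Hermite expansion of $f$ gives $\mathrm{Cov}(f(\gamma_1),f(\gamma_2))\leq\rho^2\Var f(\gamma_1)$. So by Lemma~\ref{round}(ii) and \eqref{chevet},
\[
\Var N\leq n+\sum_{i,j}A_{ij}^2\leq n+\pi n^2c^2/k^2=o(k^2).
\]
Now \eqref{threshold} and the Cauchy--Schwarz inequality give $k\psi\leq(1+o(1))\,c\sqrt d$.

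In the second case, $a\to\infty$, $a=o(\sqrt d)$ and $\psi/a\to1$. Fix $0<\eta<1$. The event
\[
|g_1|\geq\eta a,\qquad g_2^2+\dots+g_d^2\leq d
\]
eventually has probability at least $k/n$, because $\PP(|g_1|\geq\eta a)/\PP(|g_1|\geq a)\to\infty$, while the second condition has probability tending to $1/2$. On this event, $|g_1|/|g|\geq\eta a/\sqrt{a^2+d}$. By averaging, some unit vector $z$ satisfies $|\la z,u_i\ra|\geq\eta a/\sqrt{a^2+d}$ for at least $k$ indices. Hence $c\geq(\eta-o(1))\,k\psi/\sqrt d$, and we let $\eta\to1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac03} D. Achlioptas, {\em Database-friendly random projections: Johnson--Lindenstrauss with binary coins.} J. Comput. System Sci. {\bf 66} (2003), 671--687.

\bibitem{A09} N. Alon, {\em Perturbed identity matrices have high rank: proof and applications.} Combin. Probab. Comput. {\bf 18} (2009), 3--15.

\bibitem{AGM21} G. Ambrus, B. Gonz\'alez Merino, {\em Large signed subset sums.} Mathematika {\bf 67} (2021); arXiv:2012.13164.

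\bibitem{AG25} G. Ambrus, F. Grundbacher, {\em Large signed sums and the polarization constant of convex bodies.} arXiv:2502.13752.

\bibitem{AN19} G. Ambrus, S. Nietert, {\em Polarization, sign sequences and isotropic vector systems.} Pacific J. Math. {\bf 303} (2019), 385--399.

\bibitem{BF63} N. M. Blachman, L. Few, {\em Multiple packing of spherical caps.} Mathematika {\bf 10} (1963), 84--88.

\bibitem{BL11} V. Blinovsky, S. Litsyn, {\em New asymptotic bounds on the size of multiple packings of the Euclidean sphere.} Discrete Comput. Geom. {\bf 46} (2011), 626--635.

\bibitem{BC20} B. Bukh, C. Cox, {\em Nearly orthogonal vectors and small antipodal spherical codes.} Israel J. Math. {\bf 238} (2020), 359--388.

\bibitem{D07} R. A. DeVore, {\em Deterministic constructions of compressed sensing matrices.} J. Complexity {\bf 23} (2007), 918--925.

\bibitem{ES72} P. Erd\H{o}s, J. Spencer, {\em Imbalances in $k$-colorations.} Networks {\bf 1} (1971/72), 379--385.

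\bibitem{FR13} S. Foucart, H. Rauhut, {\em A mathematical introduction to compressive sensing.} Birkh\"auser, 2013.

\bibitem{G85} Y. Gordon, {\em Some inequalities for Gaussian processes and applications.} Israel J. Math. {\bf 50} (1985), 265--289.

\bibitem{JLP26} Z. Jiang, J. Lim, S. Parvatikar, {\em Unbalancing unit vectors.} arXiv:2609.31389.

\bibitem{NN13} J. Nelson, H. L. Nguyen, {\em Sparsity lower bounds for dimensionality reducing maps.} Proc. STOC 2013; arXiv:1211.0995.

\bibitem{N98} Yu. Nesterov, {\em Semidefinite relaxation and nonconvex quadratic optimization.} Optim. Methods Softw. {\bf 9} (1998), 141--160.

\bibitem{P26} D. Pinasco, {\em Large signed sums of unit vectors: the first linearly dependent case.} arXiv:2609.21101.

\bibitem{W74} L. Welch, {\em Lower bounds on the maximum cross correlation of signals.} IEEE Trans. Inform. Theory {\bf 20} (1974), 397--399.

\bibitem{ZV22} Y. Zhang, S. Vatedka, {\em Multiple packing: lower and upper bounds.} arXiv:2211.04406.

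\end{thebibliography}
\end{document}
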